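# Sharp error bounds for optimization with PDE constraints, uniformly in the Tikhonov parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite element solutions to elliptic optimal control problems with bounded controls and a cost parameter $\alpha\ge0$. Known error bounds degenerate as $\alpha\to0$, are only of first order, or require structural assumptions on the unknown solution. For smooth targets on any convex polygon, we show that linear elements converge with every order below $3/2$, uniformly in $\alpha$ and without such assumptions. The exponent $3/2$ cannot be raised. If the control region is free of corner singularities, we determine the joint dependence on meshsize and $\alpha$ up to a logarithm, and we prove that quadratic elements are uniformly of second order. This leads to a two-level error estimator whose gap is independent of $\alpha$.

## 1. Introduction

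The distributed control of Poisson's equation,
$$
\min_{a\le q\le b}\ \frac12\|u-u_d\|_{L^2(\Omega)}^2+\frac\alpha2\|q\|_{L^2(\Omega)}^2
\quad\text{subject to}\quad -\Delta u=f+q,\quad u|_{\partial\Omega}=0, \tag{1.1}
$$
is the standard model of optimization with a PDE constraint. The parameter $\alpha$ prices the control or acts as a Tikhonov regularization. It is often tiny, and it vanishes in bang-bang and singular control problems. The value of an error bound therefore depends on its behavior as $\alpha\to0$.

Gaspoz, Kreuzer, Veeser and Wollner made this behavior explicit, a priori in [10] and a posteriori in [11], where they improved on [15]. Their near-best approximation constant is $O(\alpha^{-1/2})$, and so is the gap, that is, the ratio of their upper to their lower a posteriori bound. Both are shown to stay bounded when the meshsize satisfies $h\lesssim\alpha$. This article determines how accurate the discretization is without any relation between $h$ and $\alpha$.

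To state the results for (1.1), let $(U,Q)$ be the linear finite element solution with variationally discretized control [14] on a quasi-uniform mesh, and set
$$
\mathsf{err}^2:=\|u-U\|_{L^2(\Omega)}^2+\alpha\|q-Q\|_{L^2(\Omega)}^2 .
$$
The classical arguments [14, 6] give
$$
\mathsf{err}\le C\,h^2(\alpha+h^2)^{-1/2}, \tag{1.2}
$$
so that only first order is guaranteed uniformly in $\alpha$. Suppose that $f\in L^r(\Omega)$ and $u_d\in W^{2,r}(\Omega)$, with $r$ larger than the dimension. On every convex polygon, Theorem 4.3 shows
$$
\mathsf{err}\le C_\varepsilon\,h^{3/2-\varepsilon}\qquad\text{for all }\alpha\in[0,1]\text{ and }\varepsilon>0. \tag{1.3}
$$
Suppose next that corner singularities do not reach the control region, as on a rectangle or cuboid with $u_d|_{\partial\Omega}=0$. Then Theorem 4.2 gives
$$
\mathsf{err}\le C\begin{cases}|\log h|\;h^2(\alpha+h^2)^{-1/4}&\text{for linear elements},\\ h^2&\text{for quadratic elements}.\end{cases} \tag{1.4}
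$$
No constant depends on $\alpha$, and nothing is assumed about the active set. We draw three conclusions.

- **The uniform order of linear elements is $3/2$.** Up to the logarithm, the first bound in (1.4) is attained for all $\alpha\in[0,1]$ and all small $h$. For $\alpha=0$, there is a single target for which the state error is at least $c\,h^{3/2}/|\log h|$ on all fine dyadic uniform meshes (Theorem 5.1).
- **Quadratic elements remove the dependence on $\alpha$.** In particular, their control misses the optimal value of the continuous problem by only $O(h^4)$.
- **The error $\mathsf{err}$ can be quantified with an $\alpha$-independent gap.** In the setting of (1.4), and for states bounded away from zero, it suffices to compare the linear with the quadratic solution (Corollary 4.4).

To our knowledge, uniform orders above one were previously available only under additional hypotheses. Without control constraints, see [16]. With constraints, one imposes source conditions or a structural assumption such as $|\{|p|\le t\}|\le Ct^{\kappa}$ on the adjoint state $p$; see [6, 21, 5] and, for a posteriori bounds, [8, 9]. A structural assumption excludes singular arcs and cannot be read off from the data. State error bounds that avoid it, as in [6, 4], are of first order at best.

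The proofs start from the usual monotonicity argument, which leaves the product of the control error with the Ritz error of $p$. The Ritz error is large where $p$ has large second derivatives. But in such places $p$ cannot stay close to a switching value on a large set. We exploit this balance on a family of cubes adapted to the Hessian of $p$, obtained by a stopping-time argument in the spirit of Fefferman and Phong [7].

The main obstacle is pollution: the Ritz error generated in one cube reaches regions where $p$ is flat. We show that this part is almost discretely harmonic. It can thus be paired with the state error instead of the control error, at a cost controlled by a one-dimensional inequality of Glaeser type [12].

Some remarks on the scope are in order.

- The upper bounds hold for every convex pointwise control cost with bounded domain, including sparsity and multi-bang costs. The constants do not depend on this cost.
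- We need quasi-uniform meshes and a smooth target. Local estimators and adaptive refinement are not treated.
- The a posteriori result concerns $\mathsf{err}$, not the $H^1$-based error of [11], and its constants involve bounds on the data.

Section 2 introduces the problem and an error identity. Section 3 relates the error to the derivatives of the adjoint state. Section 4 derives (1.3), (1.4) and the a posteriori bounds, and Section 5 proves sharpness.

## 2. Optimization problem and error identity

This section fixes the setting and isolates the term that is responsible for the dependence on $\alpha$.

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded convex polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. The solution operator of the Dirichlet problem for $-\Delta$ is $S:L^2(\Omega)\to H^2(\Omega)\cap H^1_0(\Omega)$. We assume the following.

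- The control acts on an open set $\omega\subset\Omega$ and is extended by zero.
- The cost $j:\mathbb R\to\mathbb R\cup\{\infty\}$ is proper, convex and lower semicontinuous, with domain contained in $[a,b]$. Moreover, $\alpha\in[0,1]$.
- For some $r\in(d,\infty)$, the data satisfy
$$
\|f\|_{L^r(\Omega)}+\|u_d\|_{W^{2,r}(\Omega)}+|a|+|b|\le M. \tag{2.1}
$$

We minimize
$$
J(q):=\frac12\|S(f+q)-u_d\|^2+\int_\omega\Big(\frac\alpha2q^2+j(q)\Big)
$$
over $L^2(\omega)$. Problem (1.1) is the case where $\omega=\Omega$ and $j$ is the indicator function of $[a,b]$. There is a unique minimizer, characterized by
$$
u=S(f+q),\qquad p=S(u-u_d),\qquad -p\in\alpha q+\partial j(q)\ \text{ a.e. in }\omega. \tag{2.2}
$$

Consider a conforming simplicial mesh with maximal diameter $h\le1$, taken from a shape regular and quasi-uniform family. Let $V_h\subset H^1_0(\Omega)$ be the Lagrange space of degree $k\in\{1,2\}$, with nodal interpolation $I_h$ and Ritz projection $R_h$.

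Replacing $S$ in $J$ by $S_h:=R_hS$ gives the discrete problem. Let $Q$ be any of its minimizers, and let $U,P\in V_h$ be the associated states. They satisfy (2.2) with $S_h$ in place of $S$.

Constants $C,c>0$ may depend on $\Omega$, $\omega$, $r$, $M$ and the mesh family, but never on $h$, $\alpha$ or $j$. In particular, $\|u\|_{H^2}+\|p\|_{H^2}\le C$. We abbreviate
$$
m:=k+1,\qquad h_\alpha:=\sqrt{\alpha+h^2},\qquad \|v\|_h:=\|v\|+h\|\nabla v\|,
$$
and put $L:=\log(2+1/h)$ for $k=1$ and $L:=1$ for $k=2$.

For $v\in H_0^1(\Omega)\cap C(\overline\Omega)$, we have
$$
\|R_hv\|\le C\|v\|_h,\qquad \|R_hv\|_{L^\infty}\le CL\|v\|_{L^\infty}. \tag{2.3}
$$
The first bound is the Aubin–Nitsche argument. The second is proved in [20] for $d=2$ and in [17, 18] for $d=3$.

The analysis is carried out in terms of
$$
\psi:=Q-q,\qquad W:=U-R_hu=S_h\psi,\qquad \mu:=\psi\,(p-P),
$$
and
$$
\mathcal E^2:=\|u-U\|^2+\|W\|^2+\int_\Omega\mu .
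$$
The monotonicity of $\partial j$ gives $\mu\ge\alpha\psi^2$. The next lemma is the standard argument of [14, 6].

**Lemma 2.1 (Basic error bound).** *We have $\mathsf{err}\le\mathcal E$ and $J(Q)-J(q)\le\mathcal E^2+Ch^4$. Moreover,*
$$
\mathcal E^2\le Ch^4+2(\psi,p-R_hp). \tag{2.4}
$$

*Proof.* The first claim is immediate. Since $-P\in\alpha Q+\partial j(Q)$,
$$
J(Q)-J(q)\le\tfrac12\|S\psi\|^2+(p,\psi)-(P,\psi).
$$
Together with $\|S\psi-W\|\le Ch^2$, this gives the second claim.

Finally, $P-R_hp=S_h(U-u)$ implies $(\psi,P-R_hp)=(W,U-u)$. This is equivalent to the identity
$$
\|u-U\|^2+\|W\|^2+2\int_\Omega\mu=\|u-R_hu\|^2+2(\psi,p-R_hp),
$$
and (2.4) follows. ∎

Using $\|p-R_hp\|\le Ch^2$ and $\|\psi\|\le\min\{C,\mathcal E/\sqrt\alpha\}$ in (2.4), we recover the classical bound
$$
\mathcal E\le Ch^2/h_\alpha. \tag{2.5}
$$

To improve on it, we record where the control is able to change. For $s\in\mathbb R$, let $\beta(s)$ be a minimizer of $y\mapsto sy+\frac\alpha2y^2+j(y)$. The function $\beta:\mathbb R\to[a,b]$ is nonincreasing, and it is $1/\alpha$-Lipschitz if $\alpha>0$. Hence
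$$
\Gamma_\tau(s):=\beta(s-\tau)-\beta(s+\tau),\qquad\tau\ge0,
$$
is nonnegative and satisfies
$$
\|\Gamma_\tau\|_{L^1(\mathbb R)}\le C\tau,\qquad \sup\Gamma_\tau\le C\min\{1,\tau/\alpha\}. \tag{2.6}
$$
The minimum is read as $1$ if $\alpha=0$.

**Lemma 2.2 (Pointwise control error).** *Almost everywhere in $\omega$, and for all $t\ge0$ and $n\ge1$,*
$$
t|\psi|\le\frac{\mu}{n}+t\,\Gamma_{nt}(p).
$$

*Proof.* If $|p-P|\ge nt$, then $\mu=|\psi|\,|p-P|\ge nt|\psi|$. Otherwise, monotonicity places both $q$ and $Q$ in the interval $[\beta(p+nt),\beta(p-nt)]$. ∎

## 3. Relating error and adjoint state

This section bounds the last term in (2.4) in three steps:

- split the Ritz error into localized parts and parts that can be paired with $W$;
- bound the localized parts wherever a derivative of $p$ of order $m$ does not vanish;
- construct cubes on which the previous step applies.

### 3.1. Using discrete harmonicity

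We rely on superapproximation, as in [19]. Let $\ell\ge h$, and let $\xi$ be smooth with $|D^i\xi|\le C\ell^{-i}$ for $i\le m$. Interpolation and inverse estimates give, for $V\in V_h$ and every element $T$,
$$
\|\nabla(\xi V-I_h(\xi V))\|_{L^2(T)}\le Ch\big(\ell^{-1}\|\nabla V\|_{L^2(T)}+\ell^{-2}\|V\|_{L^2(T)}\big). \tag{3.1}
$$
The left-hand side vanishes if $\xi$ is constant on $T$.

**Lemma 3.1 (Near and far part).** *Let $g\in H^1_0(\Omega)$ vanish outside a closed set $E$. Let $\ell\ge16h$ and $E_\ell:=\{x\in\Omega\mid\operatorname{dist}(x,E)<\ell\}$. Then $R_hg=N+F$ with $N,F\in V_h$, where $N$ vanishes outside $E_\ell$,*
$$
\|N\|_{L^\infty(T)}\le C\|R_hg\|_{L^\infty(T)}\quad\text{for all elements }T,
$$
*and*
$$
|(\nabla F,\nabla\Phi)|\le C\ell^{-2}\|g\|_h\,\|\Phi\|_{L^2(E_\ell)}\quad\text{for all }\Phi\in V_h. \tag{3.2}
$$

*Proof.* Write $V:=R_hg$. For $i=1,2,3$, choose $\xi_i$ as in (3.1) with values in $[0,1]$, such that

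- $\xi_i=0$ where $\operatorname{dist}(\cdot,E)\le(4i-2)\ell/16$, and
- $\xi_i=1$ where $\operatorname{dist}(\cdot,E)\ge4i\ell/16$.

Let $O_i$ be the union of the elements on which $\xi_i\not\equiv0$. Then $O_i\cap E=\emptyset$, and $\xi_i=1$ on $O_{i+1}$ for $i=1,2$. Moreover, $(\nabla V,\nabla\Phi)=0$ for every $\Phi\in V_h$ supported in $O_i$.

Testing with $I_h(\xi_i^2V)$, we get
$$
\|\xi_i\nabla V\|^2=\big(\nabla V,\nabla(\xi_i^2V-I_h(\xi_i^2V))\big)-2(\xi_i\nabla V,V\nabla\xi_i).
$$
By (3.1), an inverse estimate and Young's inequality,
$$
\|\nabla V\|_{L^2(O_{i+1})}^2\le C\frac h\ell\|\nabla V\|_{L^2(O_i)}^2+C\ell^{-2}\|V\|^2,\qquad i=1,2.
$$
We combine these two bounds and use $h\|\nabla V\|\le C\|V\|$ and (2.3). This yields
$$
\ell\|\nabla V\|_{L^2(O_3)}+\|V\|\le C\|g\|_h. \tag{3.3}
$$

Now put $\xi:=\xi_3$, $F:=I_h(\xi V)$ and $N:=I_h((1-\xi)V)$. The properties of $N$ are clear. Since $(\nabla V,\nabla I_h(\xi\Phi))=0$, an integration by parts shows
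$$
\begin{aligned}
(\nabla F,\nabla\Phi)={}&\big(\nabla(I_h(\xi V)-\xi V),\nabla\Phi\big)+\big(\nabla V,\nabla(\xi\Phi-I_h(\xi\Phi))\big)\\
&-(2\nabla\xi\cdot\nabla V+V\Delta\xi,\Phi).
\end{aligned}
$$
Only elements on which $\xi$ is not constant contribute, and they lie in $O_3\cap E_\ell$. Thus (3.1), an inverse estimate for $\Phi$, and (3.3) give (3.2). ∎

Let $\phi_z$ be the piecewise linear hat function of a mesh vertex $z$, boundary vertices included. Given a partition of the vertices into groups $Z_i$ and lengths $\ell_i\ge16h$, define
$$
g_i:=(p-I_hp)\sum_{z\in Z_i}\phi_z,\qquad \Omega_i:=\{x\in\Omega\mid\operatorname{dist}(x,Z_i)<\ell_i+h\}.
$$
Let $R_hg_i=N_i+F_i$ be the splitting of Lemma 3.1 with $E=\operatorname{supp}g_i$ and $\ell=\ell_i$.

**Proposition 3.2 (Localized error bound).** *Suppose that no point lies in more than $n/4$ of the sets $\Omega_i$. Let $t_i$ be measurable functions with $|g_i-N_i|\le t_i$ on $\Omega_i\cap\omega$. Then*
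$$
\mathcal E^2\le Ch^4+Cn\sum_i\ell_i^{-4}\|g_i\|_h^2+C\sum_i\int_{\Omega_i\cap\omega}t_i\,\Gamma_{nt_i}(p). \tag{3.4}
$$

*Proof.* We have $p-R_hp=\sum_i(g_i-N_i-F_i)$ and $(\psi,F_i)=(\nabla W,\nabla F_i)$. Lemma 2.2 and (3.2) therefore imply
$$
(\psi,p-R_hp)\le\sum_i\Big(\int_{\Omega_i\cap\omega}\Big(\frac\mu n+t_i\Gamma_{nt_i}(p)\Big)+C\ell_i^{-2}\|g_i\|_h\|W\|_{L^2(\Omega_i)}\Big).
$$
Insert this in (2.4). By the overlap condition and Young's inequality, the terms with $\mu$ and $W$ can be absorbed into $\mathcal E^2$. ∎

We call the two summands belonging to a group its *far cost* and its *near cost*. In all applications, $n$ is bounded by a constant.

### 3.2. Using nonvanishing derivatives

The near cost is controlled by a sublevel set estimate of van der Corput type; cf. [3].

**Lemma 3.3 (Switching region).** *Let $D\subset\mathbb R^d$ be convex with diameter at most $C\ell$. Let $v\in C^m(D)$ satisfy $|\partial_e^mv|\ge H>0$ in $D$ for some unit vector $e$. Then*
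$$
\int_D\Gamma_\tau(v)\le C\ell^{d-1}\min\{1,\tau/\alpha\}^{1-1/m}(\tau/H)^{1/m}.
$$

*Proof.* By Fubini's theorem, it suffices to treat a function on an interval with $|v^{(m)}|\ge H$. Let $A_1$ and $A_\infty$ be the two bounds in (2.6), and let $\lambda>0$.

If $\{|v'|\le\lambda\}$ has measure $\delta>0$, it contains $m$ points with mutual distances at least $\delta/m$. The divided difference of $v'$ in these points shows $H\le C\lambda\delta^{1-m}$.

Moreover, $v'$ has at most $m-1$ zeros, so $v$ has at most $m$ monotone branches. Changing variables on $\{|v'|>\lambda\}$, we obtain
$$
\int\Gamma_\tau(v)\le CA_\infty(\lambda/H)^{1/(m-1)}+mA_1/\lambda.
$$
The choice $\lambda=H^{1/m}(A_1/A_\infty)^{1-1/m}$ concludes the proof. ∎

### 3.3. Using the regularity of the adjoint state

Small cubes are needed near the zeros of $D^mp$, and their far cost is large. The following inequality limits their total weight.

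**Lemma 3.4 (Slopes near zeros).** *For $w\in W^{2,1}(\mathbb R)$ with compact support and $\tau>0$,*
$$
\int_{\{|w|\le\tau|w'|\}}|w'|\le(\pi+1)\,\tau\int_{\mathbb R}|w''|.
$$

*Proof.* Let $\Theta(x,y):=y\arctan(x/(\tau|y|))$ for $y\ne0$, and $\Theta(x,0):=0$. This function is Lipschitz. For $y\neq0$,
$$
y\,\partial_x\Theta=\frac{\tau|y|^3}{x^2+\tau^2y^2},\qquad|\partial_y\Theta|\le\frac{\pi+1}2 .
$$
The function $\Theta(w,w')$ is absolutely continuous with compact support, and its derivative vanishes almost everywhere on $\{w'=0\}$. Integrating this derivative gives
$$
\int_{\{w'\ne0\}}\frac{\tau|w'|^3}{w^2+\tau^2w'^2}\le\frac{\pi+1}2\int_{\mathbb R}|w''| .
$$
Where $|w|\le\tau|w'|$, the integrand on the left is at least $|w'|/(2\tau)$. ∎

For a cube $B$, let $\ell_B$ be its side length and $\lambda B$ its closed concentric dilation by the factor $\lambda$. We use the norm $|D^mv|:=\max_{|e|=1}|\partial_e^mv|$, and we recall that $W^{4,r}\subset C^3$.

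**Lemma 3.5 (Adapted cubes).** *Let $v$ be supported in a fixed ball, with $\|v\|_{W^{4,r}(\mathbb R^d)}\le\Lambda$. Let $\ell_*\le\ell_0\le1$ be powers of two. There is a partition of $\mathbb R^d$ into half-open dyadic cubes with $\ell_*\le\ell_B\le\ell_0$ such that, writing $H_B:=\max_{4B}|D^mv|$:*

1. *the cubes $4B$ have an overlap bounded in terms of $d$;*
2. *if $\ell_B>\ell_*$, then $|\partial_e^mv|\ge H_B/2$ on $4B$ for some unit vector $e$;*
3. *$\sum_BH_B\ell_B^{d-1}\le C\Lambda$ and $\sum_BH_B^2\ell_B^{d-4}\le C\Lambda^2\ell_*^{1-m}$;*
4. *if $m=2$, then $H_B\le C\Lambda\ell_B$, and $\sum_{\ell_B=\ell}H_B\ell^{d-2}\le C\Lambda$ for every $\ell$.*

*Here $C$ may depend on $\ell_0$ and the ball, but not on $\ell_*$.*

*Proof.* Call $B$ *regular* if
$$
\operatorname{osc}_{8B}D^mv\le\tfrac12\min_{8B}|D^mv| .
$$
Start with the grid of side $\ell_0$, and keep subdividing every irregular cube whose side exceeds $\ell_*$. Then (2) holds: take a direction in which $H_B$ is attained.

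Suppose that two final cubes satisfy $4B\cap4B'\ne\emptyset$ and $\ell_{B'}\le\ell_B/8$. Then $B$ is regular, and the parent $\hat B'$ of $B'$ satisfies $8\hat B'\subset8B$. So $\hat B'$ is regular too and would not have been subdivided. Hence such neighbors have comparable sides, which proves (1).

Only boundedly many cubes of side $\ell_0$ have $H_B\neq0$, and they are harmless in (3) and (4). Every other final cube lies in a fixed bounded set and has an irregular parent $\hat B$. Therefore
$$
H_B\le\max_{8\hat B}|D^mv|\le3\operatorname{osc}_{8\hat B}D^mv. \tag{3.5}
$$
Fix $\tilde r\in(d,r)$ and put $G:=(\mathcal M|D^4v|^{\tilde r})^{1/\tilde r}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Then $\|G\|_{L^r}\le C\Lambda$, and Morrey's inequality gives
$$
\operatorname{osc}_{8\hat B}D^3v\le C\ell_B\inf_BG. \tag{3.6}
$$

*Case $m=3$.* By (3.5) and (3.6), $\sum_BH_B\ell_B^{d-1}\le C\Lambda$ and $\sum_BH_B^2\ell_B^{d-2}\le C\Lambda^2$. This implies (3).

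*Case $m=2$.* Let $A_B\le C\Lambda$ be the largest modulus of a third partial derivative of $v$ on $8\hat B$. It is attained by some $\partial_iw$, where $w$ is a second partial derivative of $v$. By (3.5), both $H_B$ and $\max_B|w|$ are at most $C\ell_BA_B$. This proves the first claims of (3) and (4).

Now fix a side length $\ell$. For each cube of this side, one of two things happens.

- We have $|\partial_iw|\ge A_B/2$ on all of $8\hat B$. Then $B\subset\{|w|\le C\ell|\partial_iw|\}$ and $A_B\ell^d\le2\int_B|\partial_iw|$.
- Otherwise, (3.6) gives $A_B\ell^d\le C\ell\int_BG$.

The cubes are disjoint. Applying Lemma 3.4 on lines in the direction $x_i$, for each of the finitely many pairs $(i,w)$, we get
$$
\sum_{\ell_B=\ell}A_B\ell^d\le C\Lambda\ell .
$$
This completes (4). Finally, (4) yields $\sum_{\ell_B=\ell}H_B^2\ell^{d-4}\le C\Lambda^2/\ell$. Summing over the dyadic $\ell\ge\ell_*$ completes (3). ∎

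## 4. Applications to optimal control problems

We now choose the groups in Proposition 3.2, first in the absence and then in the presence of corner singularities.

### 4.1. Control regions without corner singularities

Consider the following two situations.

- **(G1)** The set $\overline\omega$ contains no corner of $\Omega$ and, if $d=3$, meets no edge.
- **(G2)** The domain is a rectangle or cuboid, $u_d=0$ on $\partial\Omega$, and $\omega$ is arbitrary.

**Lemma 4.1 (Regularity uniform in $\alpha$).** *Under (G1) or (G2), there are $\delta\in(0,1]$, depending only on $\Omega$ and $\omega$, and a function $v$ supported in a fixed ball, such that $\|v\|_{W^{4,r}(\mathbb R^d)}\le C$ and $v=p$ on $\{x\in\Omega\mid\operatorname{dist}(x,\omega)<\delta\}$.*

*Proof.* We have $\|f+q\|_{L^r}\le C$. Under (G1), apply the local $L^r$ estimates in the interior and at flat boundary portions [1]. They bound first $u$ in $W^{2,r}$ and then $p$ in $W^{4,r}$ near $\overline\omega$. It remains to cut off and extend.

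Under (G2), extend all functions by odd reflection. The extension of $u_d$ is locally in $W^{2,r}$, so the interior estimates suffice. ∎

**Theorem 4.2 (Error bounds – regular case).** *Under (G1) or (G2), for all $\alpha\in[0,1]$,*
$$
\mathcal E\le CL\,h^2h_\alpha^{-1/2}\quad\text{if }k=1,\qquad\qquad \mathcal E\le Ch^2\quad\text{if }k=2.
$$

*Proof.* Put $\sigma:=h_\alpha$ if $k=1$ and $\sigma:=h$ if $k=2$. The claim then reads $\mathcal E^2\le CL^2h^{m+2}/\sigma$.

Take $v$ and $\delta$ from Lemma 4.1. Choose powers of two $\ell_0\in(\delta/20,\delta/10]$ and $\ell_*\in[16\sigma,32\sigma)$. If $\ell_*>\ell_0$, the claim follows from (2.5). Otherwise, apply Lemma 3.5.

The vertices at distance at least $\delta/2$ from $\omega$ form one group, with length $\ell_0$. Its set $\Omega_i$ does not meet $\omega$, so it has no near cost. Its far cost is at most $Ch^4\|p\|_{H^2}^2$.

We group the remaining vertices by the cube $B$ containing them and use the length $\ell_B$. Then $\Omega_B\subset4B$, and $p=v$ on $4B\cap\Omega$. Interpolation estimates give
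$$
\|g_B\|_{L^\infty}\le Ch^mH_B,\qquad\|g_B\|_h^2\le Ch^{2m}H_B^2\ell_B^d. \tag{4.1}
$$
By Lemma 3.5(3), the far costs sum to at most $Ch^{2m}\sigma^{1-m}=Ch^{m+2}/\sigma$.

By (2.3), we may take $t_B:=CLh^mH_B$. Since $H_B\le C$, we have in both cases
$$
\min\{1,nt_B/\alpha\}\le CL(h/\sigma)^2. \tag{4.2}
$$
Cubes with $H_B=0$ contribute nothing. For the others, we use Lemma 3.3 if $\ell_B>\ell_*$, and (2.6) if $\ell_B=\ell_*$. This gives
$$
t_B\int_{4B}\Gamma_{nt_B}(v)\le
\begin{cases}
Ct_B\,\ell_B^{d-1}\big(L(h/\sigma)^2\big)^{1-1/m}L^{1/m}h&\text{if }\ell_B>\ell_*,\\
Ct_B\,\ell_*^{d}\,L(h/\sigma)^2&\text{if }\ell_B=\ell_*.
\end{cases}
$$
Both expressions are at most $CL^2h^{m+2}\sigma^{-1}H_B\ell_B^{d-1}$; for $m=3$, recall that $\sigma=h$. Lemma 3.5(3) bounds their sum, and (3.4) concludes the proof. ∎

For $k=1$, the estimates of the costs remain valid with $\sigma=h$, because (4.2) is then trivial. We use this variant below.

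### 4.2. Arbitrary convex polygons

At a corner, $p$ is not in $W^{4,r}$, and the far cost of small cubes can become too large. However, the leading singular function has a nonvanishing Hessian. The whole region in which it dominates can therefore be treated as one group.

**Theorem 4.3 (Error bound – convex polygons).** *Let $d=2$, $k=1$, and let $\omega\subset\Omega$ be arbitrary. For every $\varepsilon>0$ and all $\alpha\in[0,1]$, we have $\mathcal E\le C_\varepsilon h^{3/2-\varepsilon}$.*

*Proof.* By (2.5), we may assume that $h$ is small. Fix $\bar\varrho\le1$ such that the discs of radius $16\bar\varrho$ around the corners are disjoint and meet $\Omega$ in sectors.

Vertices at distance at least $\bar\varrho$ from all corners are grouped by cubes as in Theorem 4.2, with $\sigma=h$. They cost at most $CL^2h^3$. It remains to treat one corner, placed at the origin, with angle $\pi/\lambda$ and $\lambda>1$.

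**1. Regularity.** Fix a small $\gamma\in(0,\varepsilon)$, with $\gamma<2-\lambda$ if $\lambda<2$. Constants may now depend on $\gamma$.

Since $u-u_d$ is bounded, the singular expansion of [13, Section 4.4] gives, in the sector,
$$
p=\kappa p_s+p_0,\qquad p_s=|x|^\lambda\sin(\lambda\vartheta),\qquad|\kappa|+\|p_0\|_{W^{2,2/\gamma}}\le C.
$$
Here $\vartheta$ is the polar angle, and $\kappa=0$ if $\lambda\ge2$.

The function $p_0$ vanishes on both sides of the sector. Hence $\nabla p_0(0)=0$ and $|p_0|\le C|x|^{2-\gamma}$. Let $A$ be the part of the infinite sector with $1/4<|x|<3$. Scaled local estimates, first for $u$ and then for $p_0$, give
$$
\|\varrho^{-2}p_0(\varrho\,\cdot)\|_{W^{4,r}(A)}\le C\varrho^{-\gamma}\qquad\text{for }\varrho\le4\bar\varrho. \tag{4.3}
$$
In particular, $|D^2p_0|\le C_0|x|^{-\gamma}$ for $|x|\le8\bar\varrho$. On the other hand, $|D^2p_s|=\lambda(\lambda-1)|x|^{\lambda-2}$.

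Let $\varrho_1\in[0,\bar\varrho]$ be maximal such that
$$
|\kappa|\,|D^2p_s|\ge4C_0|x|^{-\gamma}\qquad\text{for }0<|x|<4\varrho_1. \tag{4.4}
$$
For $\varrho_1\le\varrho\le4\bar\varrho$, we then have $|\kappa|\varrho^{\lambda-2}\le C\varrho^{-\gamma}$. So (4.3) also holds for $p$ in this range. Put $\varrho_2:=\max\{\varrho_1,\sqrt h\}$.

**2. Outer annuli.** For $\varrho=2^i\varrho_2<\bar\varrho$, $i\ge0$, consider the vertices with $\varrho\le|z|<\min\{2\varrho,\bar\varrho\}$.

Extend $\varrho^{-2}p(\varrho\,\cdot)$ from $A$ to a compactly supported function with $W^{4,r}$ norm at most $\Lambda:=Ch^{-\gamma/2}$. Apply Lemma 3.5 with $\ell_0=1/16$ and $\sqrt h/32<\varrho\ell_*\le\sqrt h/16$. Scale the cubes back, and group the vertices accordingly.

The dilations $4B$ of the cubes in use lie in $\{\varrho/2<|x|<3\varrho\}$, so the total overlap stays bounded. We have (4.1) and take $t_B=CLh^2H_B$. The costs in this annulus are bounded as follows.

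- By Lemma 3.5(3), the far costs sum to at most $Ch^4\Lambda^2/(\varrho^2\ell_*)\le C\Lambda^2h^3$.
- By Lemmas 3.3 and 3.5(3), the near costs of the cubes of nonminimal side sum to at most $CL^{3/2}h^3\Lambda\varrho$.
- By $\Gamma_\tau\le C$ and Lemma 3.5(4), the near costs of the cubes of minimal side sum to at most $CLh^2\Lambda(\varrho\ell_*)^2\le CL\Lambda h^3$.

There are at most $CL$ annuli. Together they cost at most $CL^{5/2}h^{3-\gamma}$.

**3. Inner group.** The vertices with $|z|<\varrho_2$ form one group $Z_0$, with length $\varrho_2$. We have
$$
\|g_0\|_h\le Ch^2\|D^2p\|_{L^2(\Omega\cap\{|x|<2\varrho_2\})}\le Ch^2\varrho_2^{1-\gamma}.
$$
Hence the far cost is at most $Ch^4\varrho_2^{-2-2\gamma}\le Ch^{3-\gamma}$.

If $\varrho_2=\sqrt h$, take $t_0=|g_0-N_0|$. The near cost is then at most $C\varrho_2\|g_0\|_h\le Ch^{3-\gamma}$.

Otherwise, $\varrho_2=\varrho_1$ and $1<\lambda<2$. Put $H(\varrho):=|\kappa|\varrho^{\lambda-2}$. By (4.4), $|D^2p|$ is comparable to $H(|x|)$ for $|x|<4\varrho_1$. We claim that
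$$
|g_0-N_0|\le CLh^2H(|x|+h). \tag{4.5}
$$

To prove this, split $g_0=\sum_\varrho g^\varrho$ over $\varrho=2^i\cdot16h$, $i\ge0$. Here $g^\varrho$ collects the vertices of $Z_0$ with $\varrho/2\le|z|<\varrho$, and those with $|z|<\varrho$ if $i=0$. The $H^2$ interpolation estimates give
$$
\|g^\varrho\|_{L^\infty}\le Ch^2H(\varrho),\qquad\|g^\varrho\|_h\le Ch^2\varrho H(\varrho).
$$
By (2.3), $|R_hg^\varrho|\le CLh^2H(\varrho)$ everywhere.

If $|x|\ge4\varrho$, apply Lemma 3.1 to $g^\varrho$ with $\ell=|x|/2$. Then $R_hg^\varrho(x)=F(x)$. The discrete Sobolev inequality [2, Section 4.9] and (3.2) yield
$$
\|F\|_{L^\infty}^2\le CL\|\nabla F\|^2\le CL|x|^{-1}\|g^\varrho\|_h\|F\|_{L^\infty}.
$$
Thus $|R_hg^\varrho(x)|\le CLh^2\varrho H(\varrho)/|x|$. We use this bound for $\varrho\le|x|/4$ and the previous one for larger $\varrho$. Both sums are geometric because $1<\lambda<2$, and (4.5) follows.

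Let $t_0$ be a multiple of the right-hand side of (4.5), made constant on dyadic annuli. Consider an annulus of radius $\varrho\ge h$ within $\{|x|<3\varrho_1\}$. Its intersection with $\Omega$ is covered by boundedly many convex sets of diameter $c\varrho$. By (4.4), on each of them $|\partial_e^2p|\ge cH(\varrho)$ for some direction $e$.

Lemma 3.3 bounds the near cost on this annulus by $CL^{3/2}h^3\varrho H(\varrho)$, and these bounds sum to at most $CL^{3/2}h^3$. The disc $|x|<h$ contributes at most $CLh^4H(h)\le CLh^3$.

Altogether, (3.4) gives $\mathcal E^2\le CL^{5/2}h^{3-\gamma}$, which proves the theorem. ∎

### 4.3. A posteriori bounds

Let $(U,Q)$ be the linear solution with meshsize $h$. Let $(U^+,Q^+)$ be the quadratic solution on a mesh of the same family, with meshsize $h^+\le h$. Define the two-level estimator by
$$
\eta^2:=\|U^+-U\|^2+\alpha\|Q^+-Q\|^2 .
$$

**Corollary 4.4 (Gap independent of $\alpha$).** *Assume (G1) or (G2), and $\|\nabla u\|\ge c_0>0$. There are $C$ and $h_0$, depending also on $c_0$, such that for $h\le h_0$ and all $\alpha\in[0,1]$,*
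$$
C^{-1}(\eta+h^2)\le\mathsf{err}\le C(\eta+h^2),\qquad\Big|\frac{\eta}{\mathsf{err}}-1\Big|\le C\Big(\frac{h^+}h\Big)^2 .
$$

*Proof.* Theorem 4.2 and the triangle inequality give $|\mathsf{err}-\eta|\le C(h^+)^2$. It therefore suffices to show $\|u-U\|\ge ch^2$.

Given $\theta\in(0,1)$, choose by affine scaling functions $b_T\in C_c^\infty(T)$ with
$$
\|1-b_T\|_{L^2(T)}\le\theta|T|^{1/2},\qquad|\Delta b_T|\le C_\theta h^{-2}.
$$
Put $\varphi:=\sum_T\bar u_Tb_T$, where $\bar u_T$ is the mean of $u$ on $T$. Then $\|u-\varphi\|\le C(h+\theta)\|\nabla u\|$. Moreover, $(U,\Delta\varphi)=0$ because $U$ is piecewise affine. Hence
$$
\|\nabla u\|^2=(f+q,u-\varphi)-(u-U,\Delta\varphi)\le\big(C(h+\theta)+C_\theta h^{-2}\|u-U\|\big)\|\nabla u\| .
$$
Choose $\theta$ and $h_0$ such that $C(h_0+\theta)\le c_0/2$. ∎

Thus any prescribed effectivity is reached with an auxiliary problem whose size is a fixed multiple of the original one, whatever the value of $\alpha$.

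## 5. Sharpness for linear elements

This section shows that the exponents $3/2$ and $1/4$ are not artifacts of the proofs. Both examples use an adjoint state that comes close to a switching value quadratically along a line.

Let $\Omega=\omega=(-1,1)^2$, $f=0$ and $k=1$, and let $j$ be the indicator function of $[0,1]$. The mesh consists of squares of side $h=2^{-n}$, cut by parallel diagonals.

For a compactly supported $p$ with $\|p\|_{W^{4,\infty}}\le C$, put
$$
q:=\beta(p),\qquad u:=Sq,\qquad u_d:=u+\Delta p.
$$
Then (2.2) holds, and so do (G2) and (2.1) with a fixed $M$. We fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $[-\frac12,\frac12]^2$.

**Theorem 5.1 (Lower bounds).** *There are $M,c,h_0>0$ such that the following holds for targets satisfying (2.1) and (G2).*

1. *For every $h\le h_0$ and $\alpha\in[0,1]$, some target gives $\mathsf{err}\ge c\,h^2h_\alpha^{-1/2}$.*
2. *For $\alpha=0$, a single target gives $\|u-U\|\ge c\,h^{3/2}/|\log h|$ for all $h=2^{-n}\le h_0$.*

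For small $\alpha$, we hide thin switching regions between two mesh lines. Choose

- $\theta_1\in C_c^\infty(1,4)$ with $0\le\theta_1\le\frac12$ and $\theta_1=\frac12$ on $[2,3]$;
- $\theta_2\in C_c^\infty(-2,2)$ with $0\le\theta_2\le1$ and $\theta_2=1$ on $[-1,1]$.

Given at most countably many disjoint intervals $(s_i,s_i+5\ell_i)\subset(-\frac14,\frac14)$, set
$$
p(x):=\zeta(x)x_2^2-\sum_i\ell_i^3\,x_2\,\theta_1\Big(\frac{x_1-s_i}{\ell_i}\Big)\theta_2\Big(\frac{x_2}{\ell_i}\Big). \tag{5.1}
$$
The summands have disjoint supports and uniformly bounded $C^4$ norms. Hence $\|p\|_{W^{4,\infty}}\le C$.

**Lemma 5.2 (Hidden switching regions).** *There is $\epsilon>0$ with the following property. Let $h$ be small, $\alpha\le\epsilon h^2$ and $\ell:=h^{1/3}$. If $\nu\ge1$ of the lengths in (5.1) equal $\ell$, then*
$$
e_h:=\|u-U\|+h^2\ge\epsilon(\nu\ell)^{1/2}h^{3/2}.
$$

*Proof.* Assume the contrary; note that $\nu\ell\le1$. The constants below are independent of $\epsilon$.

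**1. The discrete adjoint state on one box.** On our mesh, the stiffness matrix is the five-point stencil, and $\phi_z$ is symmetric about each interior vertex $z$. Taylor expansion thus gives $|(\nabla(p-I_hp),\nabla\phi_z)|\le Ch^4$. Consequently,
$$
|(\nabla(P-I_hp),\nabla\Phi)|\le Ce_h\|\Phi\|\qquad\text{for all }\Phi\in V_h.
$$
Hence $P-I_hp=R_h\varphi$ for some $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$ with $\|\varphi\|_{H^2}\le Ce_h$. Interpolation and inverse estimates give $\|\varphi-R_h\varphi\|_{L^\infty}\le Che_h$. Also, $y:=S(Q-q)$ satisfies $\|y\|\le Ce_h$.

Among the $\nu$ boxes $B=(s,s+5\ell)\times(-\ell,\ell)$, at least one satisfies
$$
\|y\|_{L^2(B)}+\|D^2\varphi\|_{L^2(B)}\le Ce_h\nu^{-1/2}\le C\epsilon h^{5/3}. \tag{5.2}
$$
On this box, $\varphi$ differs from an affine function $A$ by at most $C\ell\|D^2\varphi\|_{L^2(B)}\le C\epsilon h^2$. Since $|A|\le C\epsilon h^{3/2}$ on $B$, we have $|\partial_2A|\le C\epsilon h$. With $A_0(x_1):=A(x_1,0)$, it follows that
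$$
|P-I_hp-A_0|\le C_1\epsilon\,(h^2+h|x_2|)\qquad\text{on }B. \tag{5.3}
$$

At the mesh vertices in and next to $B$, leaving aside those beyond its vertical sides, $p(z)=z_2(z_2-\theta h)$ with some $\theta\in[0,\frac12]$. So, at points of $B$ with distance at least $h$ from the vertical sides,
$$
I_hp\ge\tfrac12h|x_2|,\qquad\text{and}\qquad I_hp\le\tfrac32h|x_2|\ \text{ if }|x_2|\le h. \tag{5.4}
$$

**2. Testing the control.** For $i=0,1,2$, put $Y_i:=(s+2i\ell,s+(2i+1)\ell)$, and let $Y_i'$ be its middle half. Choose $w_i\in C_c^\infty(Y_i\times(-\ell,\ell))$ with
$$
0\le w_i\le1,\qquad w_i=1\ \text{ on }Y_i'\times(-\tfrac\ell2,\tfrac\ell2),\qquad\|\Delta w_i\|\le C/\ell .
$$
By (5.2),
$$
|(Q-q,w_i)|=|(y,\Delta w_i)|\le C_2\,\epsilon h\ell. \tag{5.5}
$$

Let $i\in\{0,2\}$. On the support of $w_i$, we have $p=x_2^2$, so $q=0$ almost everywhere. Fix $C_3>\max\{4C_1+2,3C_2\}$, and take $\epsilon\le1/C_3$.

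Suppose that $A_0\le-C_3\epsilon h^2$ on all of $Y_i'$. Then (5.3) and (5.4) give $P<-\epsilon h^2\le-\alpha$ for $x_1\in Y_i'$ and $|x_2|\le C_3\epsilon h/3$. There $Q=1$, so $(Q,w_i)\ge C_3\epsilon h\ell/3$. This contradicts (5.5).

Hence $A_0>-C_3\epsilon h^2$ at some point of $Y_0'$ and at some point of $Y_2'$. As $A_0$ is affine, the same bound holds on all of $Y_1$. For small $\epsilon$, (5.3) and (5.4) then show that $P>0$ on $Y_1\times(-\ell,\ell)$ unless $|x_2|\le C\epsilon h$. Therefore $(Q,w_1)\le C\epsilon h\ell$.

However, $p=x_2(x_2-h/2)\le-3h^2/64$ for $x_1\in Y_1$ and $h/8\le x_2\le3h/8$. If $\epsilon<3/64$, then $q=1$ there, and $(q,w_1)\ge h\ell/8$. For sufficiently small $\epsilon$, this contradicts (5.5). ∎

*Proof of Theorem 5.1.* We begin with (2). For all large $n$, reserve disjoint subintervals of $(-\frac14,\frac14)$ of length $n^{-2}$. Fill the $n$-th one with as many intervals of length $5\cdot2^{-n/3}$ as possible, and define $p$ by (5.1). For $h=2^{-n}$, we then have $\nu\ell\ge n^{-2}/10$. Lemma 5.2 gives the claim.

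For (1) with $\alpha\le\epsilon h^2$, fill all of $(-\frac14,\frac14)$ with intervals of length $5h^{1/3}$. Lemma 5.2 then gives $\|u-U\|\ge ch^{3/2}$.

It remains to prove (1) for $\alpha>\epsilon h^2$. Put $w:=\max\{\sqrt\alpha,2h\}$, which is comparable to both $\sqrt\alpha$ and $h_\alpha$. Take
$$
p:=-\alpha\,\zeta(x)\Big(\frac14+\frac{x_2^2}{w^2}\Big).
$$
On the strip $|x_1|\le\frac12$, $|x_2|\le\frac w2$, we have $q=\frac14+x_2^2/w^2\in[\frac14,\frac12]$.

On a triangle within this strip, $Q$ is the truncation of an affine function $A$ to $[0,1]$. Hence $|q-Q|\ge\min\{|q-A|,\frac14\}$. Since $\partial_2^2(q-A)=2/w^2$, we have $|q-A|\ge ch^2/w^2$ on a fixed fraction of the triangle.

These triangles cover an area of at least $cw$, and $h^2/w^2\le\frac14$. Therefore
$$
\sqrt\alpha\,\|q-Q\|\ge c\sqrt\alpha\,h^2w^{-3/2}\ge c\,h^2h_\alpha^{-1/2}.\qquad∎
$$

**Remark 5.3 (Comparison with best approximation).** The last argument uses only that $Q$ is a truncated piecewise affine function. For $\alpha\ge\epsilon h^2$, no method producing such controls on these meshes has a better worst-case error than the first bound in (1.4), up to the logarithm.

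## References

[1] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959), 623–727.

[2] S. C. Brenner, L. R. Scott, *The Mathematical Theory of Finite Element Methods*, 3rd ed., Springer, 2008.

[3] A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999), 981–1015.

[4] E. Casas, M. Mateos, *State error estimates for the numerical approximation of sparse distributed control problems in the absence of Tikhonov regularization*, Vietnam J. Math. 49 (2021), 713–738.

[5] N. von Daniels, M. Hinze, *Variational discretization of a control-constrained parabolic bang-bang optimal control problem*, arXiv:1707.01454.

[6] K. Deckelnick, M. Hinze, *A note on the approximation of elliptic control problems with bang-bang controls*, Comput. Optim. Appl. 51 (2012), 931–939.

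[7] C. Fefferman, D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA 75 (1978), 4673–4674.

[8] F. Fuica, *A posteriori error estimates for a bang-bang optimal control problem*, arXiv:2409.03064.

[9] F. Fuica, N. Jork, *Adaptive finite element method for an unregularized semilinear optimal control problem*, arXiv:2505.04439.

[10] F. Gaspoz, C. Kreuzer, A. Veeser, W. Wollner, *Quasi-best approximation in optimization with PDE constraints*, Inverse Problems 36 (2020), 014004.

[11] F. Gaspoz, C. Kreuzer, A. Veeser, W. Wollner, *A posteriori error analysis for optimization with PDE constraints*, arXiv:2503.13170.

[12] G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.

[13] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[14] M. Hinze, *A variational discretization concept in control constrained optimization: the linear-quadratic case*, Comput. Optim. Appl. 30 (2005), 45–61.

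[15] K. Kohls, A. Rösch, K. G. Siebert, *A posteriori error analysis of optimal control problems with control constraints*, SIAM J. Control Optim. 52 (2014), 1832–1861.

[16] U. Langer, R. Löscher, O. Steinbach, H. Yang, *Robust finite element discretization and solvers for distributed elliptic optimal control problems*, Comput. Methods Appl. Math. 23 (2023), 989–1005.

[17] D. Leykekhman, B. Li, *Weak discrete maximum principle of finite element methods in convex polyhedra*, Math. Comp. 90 (2021), 1–18.

[18] D. Leykekhman, B. Vexler, *Finite element pointwise results on convex polyhedral domains*, SIAM J. Numer. Anal. 54 (2016), 561–587.

[19] J. A. Nitsche, A. H. Schatz, *Interior estimates for Ritz–Galerkin methods*, Math. Comp. 28 (1974), 937–958.

[20] A. H. Schatz, *A weak discrete maximum principle and stability of the finite element method in $L_\infty$ on plane polygonal domains I*, Math. Comp. 34 (1980), 77–91.

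[21] D. Wachsmuth, *Robust error estimates for regularization and discretization of bang-bang control problems*, Comput. Optim. Appl. 62 (2015), 271–289.
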